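\documentclass[journal]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\tr}{\mathsf{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\rsk}{\mathrm{RS}(A,k)}
\newcommand{\cF}{\mathsf{char}(F)}
\newcommand{\et}{\emph{et al.}}

\begin{document}

\title{Repairing Reed-Solomon Codes With\\ Multiple Erasures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guruswami and Wootters showed that a lost symbol of a Reed-Solomon code with enough parities can be rebuilt from one subfield element per remaining node. Dau, Duursma, Kiah, and Milenkovic proved that the same cost per lost symbol suffices for any two erasures and, under conditions on the field and the erasure pattern, for three. Their proof and its later refinements work with bases adapted to the pattern. We prove all of their theorems without choosing a basis. The single-erasure scheme is written as one equation in the symbol field, and a trace of that equation shows which messages a replacement node has to wait for. The three-erasure theorem then comes down to the fact that two ratios sum to one.
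\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background}

Consider a file that is encoded by an $[n,k]$ Reed-Solomon (RS) code over a finite field $F$ and stored on $n$ nodes, one symbol per node. Every failed node is succeeded by a \emph{replacement node} (RN), which must rebuild the lost symbol. The amount of data that the RN receives is its \emph{repair bandwidth}. We measure it in \emph{sub-symbols}, that is, in elements of a subfield $B$ with $[F:B]=t$. Interpolation costs $kt$ sub-symbols. Guruswami and Wootters~\cite{GW} lowered this to $n-1$ for one erasure whenever $n-k\ge |B|^{t-1}$, by asking every other node for a single field trace.

If several nodes fail together, some of these traces are owed by nodes that have lost their data. Dau, Duursma, Kiah, and Milenkovic~\cite{DDKM} showed that the RNs can nevertheless supply them to one another. They did so for all pairs of erasures \cite[Thms.~1--3]{DDKM} and, when $\cF$ divides $t$, for all triples that satisfy a trace condition \cite[Thms.~4 and~5]{DDKM}. The result on triples is the hardest in that paper, and its proof rests on eleven lemmas. Zhang and Zhang~\cite{ZZ} later weakened the hypotheses, and Mardia, Bartan, and Wootters~\cite{MBW} treated more erasures in the centralized model. All three papers attach $t$ check polynomials to each erased symbol and analyze the resulting equations over $B$.

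\subsection{Our Contribution}

We give a short, self-contained proof of the five theorems of~\cite{DDKM}, with the same bandwidths and no additional rounds of communication. They are contained in Theorems~\ref{thm:two} and~\ref{thm:three} below. The proof has two ingredients.
\begin{itemize}
\item An erased symbol is an explicit linear combination of the traces sent by the other nodes (Lemma~\ref{lem:one}). This is the scheme of~\cite{GW} in closed form.
\item Substituting this combination into a trace that an RN \emph{owes} expresses that trace through the ones it \emph{is owed} (Lemma~\ref{lem:forward}). The RN need not wait for a message whose coefficient is zero.
\end{itemize}
It then only remains to list the messages in a feasible order. The root spaces, adapted bases, and case distinctions of~\cite{DDKM,ZZ} play no part. The schemes in these two theorems are those of~\cite{DDKM,ZZ}; our contribution is the proof.

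The same two lemmas also give short proofs of stronger statements. Theorem~\ref{thm:all} repairs every triple when $t\ge3$, which was proved in~\cite{ZZ} for $t\ge4$. Theorem~\ref{thm:many} repairs any $e$ erasures when $t>\binom e2$, and is a distributed counterpart of a scheme in~\cite{MBW}. Neither is needed for the results of~\cite{DDKM}.

\subsection{Organization}

Section~\ref{sec:one} fixes the notation and derives the formula for one erasure. Two erasures are treated in Section~\ref{sec:two}, and three erasures, together with the extensions, in Section~\ref{sec:three}. Section~\ref{sec:conclusions} lists open problems and compares the proof with earlier ones.

\section{Repairing Reed-Solomon Codes With One Erasure}
\label{sec:one}

\subsection{Definitions and Notation}

Let $B=\mathrm{GF}(q)$ and $F=\mathrm{GF}(q^t)$. Since $z^{q^t}=z$ for $z\in F$, the field trace can be written as
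\[
\tr(z)=\sum_{r=1}^{t}z^{q^r}.
\]
It is a $B$-linear map from $F$ to $B$, and $\tr(1)=0$ exactly when $\cF$ divides $t$. Its kernel is denoted by $K$.

For a set $A\subseteq F$ of size $n$, the code $\rsk$ consists of the vectors $(f(\al))_{\al\in A}$ with $f\in F[x]$ and $\deg f<k$. Put
\[
c_\al=\frac{f(\al)}{\prod_{\beta\in A\setminus\{\al\}}(\al-\beta)}.
\]
The denominator is a known constant, so we regard $c_\al$ as the symbol held by node $\al$. These symbols satisfy the usual parity checks
\begin{equation}
\label{eq:check}
\sum_{\al\in A}p(\al)c_\al=0,\qquad p\in F[x],\ \deg p<n-k.
\end{equation}
Indeed, by Lagrange interpolation the sum is the coefficient of $x^{n-1}$ in $pf$, whose degree is at most $n-2$.

\emph{Throughout, we assume that $n-k\ge q^{t-1}$ and $t\ge2$.} The first inequality is the standing assumption of~\cite{DDKM}.\footnote{It is misprinted as ``$\le$'' at the start of Section~IV of the arXiv version of~\cite{DDKM}. The checks used in that section require ``$\ge$''.} The degenerate case $t=1$ is covered by Remark~\ref{rm:t1}.

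\subsection{The Guruswami-Wootters Scheme as One Equation}

\begin{lemma}
\label{lem:one}
For all $\beta\in A$ and $\tau\in F$,
\begin{equation}
\label{eq:one}
\tau c_\beta=-\sum_{\al\in A\setminus\{\beta\}}(\al-\beta)\,
\tr\Big(\frac{\tau c_\al}{\al-\beta}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $f$ by $\tau f$, we may take $\tau=1$. For $1\le r\le t$, the identity $(\al-\beta)^{q^t}=\al-\beta$ gives
\[
\sum_{\al\ne\beta}(\al-\beta)\Big(\frac{c_\al}{\al-\beta}\Big)^{q^r}
=\Big(\sum_{\al\ne\beta}(\al-\beta)^{q^{t-r}-1}c_\al\Big)^{q^r}.
\]
Apply~\eqref{eq:check} to $p(x)=(x-\beta)^{q^{t-r}-1}$. If $r<t$, then $p(\beta)=0$ and the right-hand side is $0$. If $r=t$, then $p=1$ and the right-hand side is $-c_\beta$. Now sum over $r$.
\end{proof}

Thus one sub-symbol from each other node repairs node $\beta$, which is the result of~\cite{GW}. One can also obtain~\eqref{eq:one} by summing their $t$ repair equations against a dual basis.

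\section{Repairing Reed-Solomon Codes With Two Erasures}
\label{sec:two}

\subsection{General Idea}
\label{subsec:idea}

This subsection applies to any set $E=\{\al_1,\dots,\al_e\}\subseteq A$ of erased positions. Write $c_i=c_{\al_i}$, and let RN~$i$ be the node that must recover $c_i$. It will use~\eqref{eq:one} with a multiplier $\tau_i\ne0$. The multipliers depend only on $E$ and are known to all nodes.

\smallskip
\noindent\textbf{Download Phase.}
RN~$i$ obtains one trace from each of the $n-e$ surviving nodes and forms the available part of the sum in~\eqref{eq:one},
\[
s_i=-\sum_{\al\in A\setminus E}(\al-\al_i)\,
\tr\Big(\frac{\tau_ic_\al}{\al-\al_i}\Big).
\]

\noindent\textbf{Collaboration Phase.}
The RNs now communicate in rounds. A message may depend only on what its sender received before the current round. For $i\ne j$, the trace that RN~$i$ owes to RN~$j$ is
\[
m_{ij}=\tr\Big(\frac{\tau_jc_i}{\al_i-\al_j}\Big)\in B.
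\]
For $h\ne i$ and $j\ne i$, define the \emph{weight} of the path $h\to i\to j$ as
\begin{equation}
\label{eq:weight}
w_{hij}=\tr\Big(\frac{\tau_j}{\tau_i}\cdot\frac{\al_i-\al_h}{\al_i-\al_j}\Big).
\end{equation}
We allow $h=j$, in which case $w_{jij}=\tr(\tau_j/\tau_i)$.

\begin{lemma}[Forwarding Lemma]
\label{lem:forward}
After the Download Phase, RN~$i$ can compute
\begin{itemize}
\item[(a)] $c_i$, once it knows $m_{hi}$ for every $h\ne i$;
\item[(b)] $m_{ij}$, once it knows $m_{hi}$ for every $h\ne i$ with $w_{hij}\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:one} reads
\begin{equation}
\label{eq:repair}
\tau_ic_i=s_i+\sum_{h\ne i}(\al_i-\al_h)\,m_{hi},
\end{equation}
which proves (a). Multiply by $\tau_j/\big(\tau_i(\al_i-\al_j)\big)$ and take the trace. As $m_{hi}\in B$, the result is
\begin{equation}
\label{eq:forward}
m_{ij}=y_{ij}+\sum_{h\ne i}w_{hij}\,m_{hi},
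\end{equation}
where $y_{ij}=\tr\big(\frac{\tau_js_i}{\tau_i(\al_i-\al_j)}\big)$ is known to RN~$i$. This proves (b).
\end{proof}

In each theorem below, every RN receives one sub-symbol from every other RN. The \emph{distributed} scheme therefore has bandwidth $(n-e)+(e-1)=n-1$ per erased symbol. A single repair center can also play the roles of all RNs and carry out the Collaboration Phase internally. This \emph{centralized} scheme takes $e$ sub-symbols from each surviving node, or $n-e$ per erased symbol. Hence each proof only has to specify the multipliers and the Collaboration Phase.

\subsection{Distributed and Centralized Repair of Two Erasures}

Since $t\ge2$, we may take $\tau_1=1$ and $\tau_2\in K\setminus\{0\}$. Then $w_{212}=0$, and~\eqref{eq:forward} becomes
\[
m_{12}=y_{12},\qquad m_{21}=y_{21}+w_{121}\,y_{12}.
\]
The two RNs exchange $y_{12}$ and $y_{21}$ in one round. Both then know $m_{12}$ and $m_{21}$, and Lemma~\ref{lem:forward}(a) completes the repair. This proves the following theorem. It contains \cite[Thms.~1--3]{DDKM}, and in this form it is due to Zhang and Zhang~\cite{ZZ}.

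\begin{theorem}
\label{thm:two}
Any two erasures in $\rsk$ admit a one-round distributed repair scheme with bandwidth $n-1$, and a centralized one with bandwidth $n-2$, in sub-symbols per erased symbol.
\end{theorem}

\begin{remark}
\label{rm:t1}
Theorems~2 and~3 of~\cite{DDKM} are stated for every $t$, although their construction also needs $K\ne\{0\}$. For $t=1$, interpolation repairs two erasures with $k\le n-2$ sub-symbols, unless $n-k=1$, when no scheme can repair them.
\end{remark}

\section{Repairing Reed-Solomon Codes With Three Erasures}
\label{sec:three}

\subsection{Distributed and Centralized Repair of Three Erasures}

\begin{theorem}[{\cite[Thms.~4 and~5]{DDKM}}]
\label{thm:three}
Suppose that $\cF$ divides $t$ and that the erased positions $\al_1,\al_2,\al_3$ of $\rsk$ satisfy
\begin{equation}
\label{eq:pattern}
\Big\{\frac{\al_2-\al_1}{\al_2-\al_3},\
\frac{\al_3-\al_2}{\al_3-\al_1},\
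\frac{\al_1-\al_3}{\al_1-\al_2}\Big\}\cap K\ne\varnothing.
\end{equation}
Then there is a three-round distributed repair scheme with bandwidth $n-1$, and a centralized one with bandwidth $n-3$, in sub-symbols per erased symbol.
\end{theorem}

\begin{proof}
Take $\tau_1=\tau_2=\tau_3=1$, so that $w_{jij}=\tr(1)=0$ for all $i\ne j$. Condition~\eqref{eq:pattern} says that one of $w_{123},w_{231},w_{312}$ is zero. After a cyclic relabeling, $w_{123}=0$. Then $w_{132}=0$ as well, because
\begin{equation}
\label{eq:sum}
\frac{\al_2-\al_1}{\al_2-\al_3}+\frac{\al_3-\al_1}{\al_3-\al_2}=1.
\end{equation}
By Lemma~\ref{lem:forward}(b), the six traces can be sent as follows.
\begin{itemize}
\item Round 1: $m_{23}$ and $m_{32}$, which need no earlier message.
\item Round 2: $m_{21}$, which needs only $m_{32}$, and $m_{31}$, which needs only $m_{23}$.
\item Round 3: $m_{12}$ and $m_{13}$, since RN~1 now has $m_{21}$ and $m_{31}$.
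\end{itemize}
Each RN then recovers its symbol by Lemma~\ref{lem:forward}(a).
\end{proof}

All five theorems of~\cite{DDKM} are now proved.

\begin{remark}
If one of the ratios in~\eqref{eq:pattern} lies in $B$, then every weight above is the trace of an element of $B$, and so is zero. All six traces can then be sent in one round, as in the case $s=t-1$ of \cite[Sec.~IV-B]{DDKM}.
\end{remark}

\begin{example}
Let $B=\mathrm{GF}(2)$, $A=F=\mathrm{GF}(16)$, and $k=8$. Choose $\xi\in F$ with $\xi^4=\xi+1$, so that $\tr(1)=\tr(\xi)=0$, and erase $(\al_1,\al_2,\al_3)=(\xi,0,1)$. Equation~\eqref{eq:repair} gives
\begin{align*}
c_1&=s_1+\xi m_{21}+(\xi+1)m_{31},\\
c_2&=s_2+\xi m_{12}+m_{32},\\
c_3&=s_3+(\xi+1)m_{13}+m_{23}.
\end{align*}
The three rounds, one per line, are
\begin{align*}
m_{23}&=\tr(s_2), & m_{32}&=\tr(s_3),\\
m_{21}&=\tr\Big(\frac{s_2+m_{32}}{\xi}\Big), &
m_{31}&=\tr\Big(\frac{s_3+m_{23}}{\xi+1}\Big),\\
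m_{12}&=\tr\Big(\frac{c_1}{\xi}\Big), &
m_{13}&=\tr\Big(\frac{c_1}{\xi+1}\Big).
\end{align*}
Each RN receives $15$ bits, while the file has $32$.
\end{example}

\subsection{Further Correctable Patterns}

Other choices of multipliers remove both hypotheses of Theorem~\ref{thm:three}. The idea of drawing them from the space $L$ below is due to Zhang and Zhang~\cite{ZZ}, who proved the next theorem for $t\ge4$. To our knowledge, the case of general triples with $t=3$ is new.

\begin{theorem}
\label{thm:all}
If $t\ge3$, the conclusion of Theorem~\ref{thm:three} holds for any three erasures, in any characteristic.
\end{theorem}

\begin{proof}
The $B$-subspace
\[
L=\{u\in F:\tr(u(\al_1-\al_2))=\tr(u(\al_1-\al_3))=0\}
\]
has dimension at least $t-2\ge1$. Take $\tau_1=1$ and $\tau_j=(\al_1-\al_j)u_j$ for $j=2,3$, with $u_j\in L\setminus\{0\}$. Then all weights $w_{h1j}$ vanish. Put $\rho=\tau_3/\tau_2$. We first choose $u_2,u_3$ so that
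\begin{equation}
\label{eq:det}
\tr(\rho)\,\tr(1/\rho)\ne1.
\end{equation}

If $\dim_BL\ge2$, fix $u_2$ and solve the single linear equation $\tr(\rho)=0$ for a nonzero $u_3\in L$. If $\dim_BL=1$, then $t=3$, and we take $u_2=u_3$. Now $\rho=(\al_1-\al_3)/(\al_1-\al_2)$ is not in $B$, since otherwise the two equations defining $L$ would be equivalent. Its conjugates $x,y,z$ satisfy
\[
\tr(\rho)\,\tr(1/\rho)-1=\frac{(x+y)(y+z)(z+x)}{xyz}.
\]
Here $x+y=\tr(\rho)-z\ne0$ because $z\notin B$, and likewise for the other two factors. So~\eqref{eq:det} holds in both cases.

In Round~1, RN~1 sends $m_{12}$ and $m_{13}$. By~\eqref{eq:forward}, RN~2 and RN~3 can then compute
\[
m_{23}-\tr(\rho)\,m_{32}\quad\text{and}\quad m_{32}-\tr(1/\rho)\,m_{23},
\]
respectively. They exchange these values in Round~2, and by~\eqref{eq:det} both can solve for $m_{23}$ and $m_{32}$. They now know their own symbols, and they send $m_{21}$ and $m_{31}$ in Round~3.
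\end{proof}

\begin{remark}
\label{rm:t2}
For $t=2$, bandwidth $n-1$ needs no traces, given the necessary condition $n-k\ge3$. Fix $k$ surviving symbols and write them as $a_\al+\xi b_\al$, with $a_\al,b_\al\in B$ and a fixed $\xi\in F\setminus B$. Every erased symbol is an $F$-linear combination of them, so it is the sum of a part that depends on the $a_\al$ and a part that depends on the $b_\al$. RN~1 downloads the $a_\al$, RN~2 downloads the $b_\al$, and each passes its parts to the RNs concerned. The three RNs receive $k+2$, $k+2$, and $4$ sub-symbols, which is at most $n-1$ if $k\ge2$. If $k=1$ or $t=1$, interpolation suffices. With Theorem~\ref{thm:all}, this answers Problem~(P1) of~\cite{DDKM}, on repairing all triples with bandwidth $n-1$, for every $t$.
\end{remark}

For more erasures we fix the multipliers one after another by trace-zero conditions, as Mardia, Bartan, and Wootters~\cite{MBW} do in the centralized model. The Forwarding Lemma shows that such a choice also yields a distributed scheme.

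\begin{theorem}
\label{thm:many}
If $t>\binom e2$, then any $e$ erasures in $\rsk$ admit a distributed repair scheme with $2(e-1)$ rounds and bandwidth $n-1$ sub-symbols per erased symbol.
\end{theorem}

\begin{proof}
Take $\tau_1=1$. For $j=2,\dots,e$ in turn, choose $\tau_j\ne0$ such that $w_{hij}=0$ whenever $i<j$ and $i<h$. This is possible because these are at most $\binom e2<t$ homogeneous $B$-linear equations in $\tau_j$.

For $i=1,\dots,e-1$ in turn, RN~$i$ has heard from all $h<i$, so by Lemma~\ref{lem:forward}(b) it can send $m_{ij}$ to all $j>i$. Next, for $i=e,\dots,2$ in turn, RN~$i$ has heard from all other RNs and sends $m_{ij}$ to all $j<i$. Lemma~\ref{lem:forward}(a) now applies to every RN.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

\subsection{Open Problems}

We derived the repair theorems of~\cite{DDKM} from the identity~\eqref{eq:one} and its trace~\eqref{eq:forward}. The following questions are not settled by our argument.
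\begin{itemize}
\item[(Q1)] For $t\ge3$, can every triple be repaired in one round, with one sub-symbol sent to each RN by each other node?
\item[(Q2)] Can the condition $t>\binom e2$ in Theorem~\ref{thm:many} be replaced by one that is linear in $e$, still with one sub-symbol from each other node?
\item[(Q3)] What is the least possible bandwidth for several erasures? This was asked in~\cite{DDKM}, and we prove no lower bound.
\end{itemize}

\subsection{Related Works and Comparison of Proofs}

To prove Theorem~\ref{thm:three}, Dau \et~\cite{DDKM} intersect three root spaces, show that the intersection has dimension $t-2$ or $t-1$, and handle the two cases separately. They extend bases of the intersection to three bases of $F$, form $3t$ check polynomials, and determine where these vanish. The harder case is completed by two Cycle Lemmas and an Activation Lemma. Our proof sends the same messages and uses the same two arithmetic facts. The Cycle Lemmas correspond to $w_{jij}=0$, and the Activation Lemma to~\eqref{eq:sum}. The remaining work in~\cite{DDKM} serves to describe, in coordinates, what an RN knows about its symbol. Equation~\eqref{eq:repair} gives this description directly. It holds whether or not the differences $\al_i-\al_h$ are independent over $B$, which is why no cases arise.

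A multiplier first enters this problem in the two-round scheme of~\cite{DDKM}. Zhang and Zhang~\cite{ZZ} use multipliers throughout, and they observed that an RN may send a mixture of traces for its recipient to resolve. We use both ideas in Theorems~\ref{thm:two} and~\ref{thm:all}. Their proof for three erasures keeps the adapted bases, the $3t$ checks, and the split by dimension. For triples whose difference ratios lie in $B$ they obtain one round in every characteristic, a refinement that we recover only when $\cF$ divides $t$.

Mardia, Bartan, and Wootters~\cite{MBW} establish centralized repair by proving that a matrix formed from $et$ dual codewords has full rank. Their bandwidths are lower than the centralized ones stated here, but they do not treat the distributed model. For codes with fewer than $q^{t-1}$ parities, distributed repair of two erasures has been studied by means of subspace polynomials~\cite{DXKLM} and linearized permutation polynomials~\cite{XZWZ}. That range of parameters lies outside the scope of~\cite{DDKM} and of this paper.

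\end{document}
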